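\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MainThm}{Theorem \ref{T:Main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Murasugi sum and geometric essentiality]
{How easily does Murasugi sum destroy geometric essentiality?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kindred showed that Murasugi sum can turn two geometrically essential spanning
surfaces into a compressible one. We give a short proof. One summand is a Hopf
band. The other is a once-punctured Klein bottle on which every essential
simple closed curve is knotted. The sum consists of a disk and three bands, and
its compressing disk is a flat polygon. No connected example has smaller first
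Betti number.
\end{abstract}

\maketitle

\section{Introduction}

A spanning surface for a link in $S^3$ can be essential in two senses. The
algebraic sense concerns fundamental groups, and the geometric sense concerns
embedded disks along which the surface might be simplified. The two agree for
orientable surfaces, but for nonorientable ones the geometric condition is
weaker. See Definitions \ref{D:Geom} and \ref{D:Alg}.

Murasugi sum preserves the algebraic condition, by theorems of Gabai
\cite{gab1,gab2} in the orientable case and Ozawa \cite{ozawa} in general.
Kindred \cite[Theorem 4.1]{natural} discovered that it does not preserve the
geometric one. We reprove his theorem in the following form.

\begin{MainThm}
Murasugi sum does not preserve geometric essentiality. In fact, there are a
once-punctured Klein bottle $F_1$ and a Hopf band $H$, both geometrically
essential, with a Murasugi sum $F=F_1*H$ that is geometrically compressible.
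\end{MainThm}

Figure \ref{Fi:Model} shows the surface and its compressing disk.

The plan of the proof is Kindred's: find a surface that is essential
geometrically but not algebraically, and plumb on a Hopf band. In
\cite{natural}, that surface is built by plumbing six annuli onto a smaller
surface, and the hard step is to show that it is geometrically essential. This
is done by cutting a hypothetical disk into subdisks and enumerating their
possible positions in order of ``height,'' first for compressions and then for
$\partial$-compressions.

We avoid this analysis by placing $F_1$ in a knotted solid torus. A simple
closed curve on $F_1$ cannot reverse its direction around the solid torus
without crossing itself. Every essential curve on $F_1$ is therefore knotted,
which excludes both kinds of compression at once. The only substantial outside
result in the proof is the loop theorem.

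The surface $F_1$ itself is not new. It is one of the one-sided surfaces in a
solid torus that go back to Bredon and Wood \cite{bw}, and Valdez-S\'anchez
\cite[Theorem 1.5]{vs} showed that such Klein bottles are geometrically
essential but not $\pi_1$-injective. We do not use these results. Our
contribution is the observation that one Hopf band makes this surface
compressible, together with a model in which every step can be checked directly.

In \S\ref{S:Background} we recall the definitions. In \S\ref{S:Model} we record
a classical lemma about winding numbers and construct the surfaces. Theorem
\ref{T:Main} is proved in \S\ref{S:Main}. In \S\ref{S:Final} we explain where
the example comes from and show that it is as small as possible.

\section{Background}\label{S:Background}

\subsection{Spanning surfaces}

We work in the piecewise linear category. A {\bf spanning surface} for a link
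$L\subset S^3$ is a compact surface $F\subset S^3$, possibly nonorientable, that
has boundary $L$ and no closed component. We write $\mathring F$ for its
interior and $\beta_1(F)$ for its first Betti number. A {\bf circle} is a simple
closed curve. A circle in $F$, which may touch $L$, is {\bf essential} if it
bounds no disk in $F$. A {\bf Hopf band} is an unknotted annulus with one full
twist of either sign.

\subsection{Geometric and algebraic essentiality}

We use the notions of \cite[\S2.2]{natural}.

\begin{definition}\label{D:Geom}
A spanning surface $F$ for $L$ is {\bf geometrically essential} if it has
neither of the following.
\begin{enumerate}
\item A {\bf compressing disk}: an embedded disk $D\subset S^3\setminus L$ such
that $D\cap F=\partial D$ is an essential circle in $F$.
\item A {\bf $\partial$-compressing disk}: an embedded disk $D\subset S^3$ such
that $D\cap F=\partial D$ is the union of an arc $\beta\subset L$ and a properly
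embedded arc $\alpha\subset F$ that is not $\partial$-parallel in $F$.
\end{enumerate}
If $F$ has a compressing disk, it is {\bf geometrically compressible}.
\end{definition}

In both cases $\partial D$ is an essential circle in $F$. Indeed, in case (2), a
disk in $F$ bounded by $\alpha\cup\beta$ would make $\alpha$ parallel to
$\beta$.

The algebraic notion is needed only in \S\ref{S:Final}.

\begin{definition}\label{D:Alg}
A spanning surface $F$ for $L$ is {\bf $\pi_1$-essential} if $\mathring F$ is
$\pi_1$-injective in $S^3\setminus L$ and $F$ is not an unknotted M\"obius band
with a single half-twist.
\end{definition}

A $\pi_1$-essential surface is geometrically essential \cite[\S2.2]{natural}. In
the other direction we have the {\bf loop theorem}, in the following form
\cite[Chapter 6]{hempel}: if a properly embedded two-sided surface $T$ in a
3-manifold is not $\pi_1$-injective, then there is an embedded disk $E$ such
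that $E\cap T=\partial E$ is essential in $T$.

\subsection{Murasugi sum}

\begin{definition}\label{D:Sum}
Let $F$ be a spanning surface, and let $B\subset S^3$ be a 3-ball such that
$F\cap\partial B$ is a disk $U$. Put $F_0=F\cap B$ and
$F_1=F\setminus\mathring B$. If neither $F_i$ is a disk, then $F$ is a
{\bf Murasugi sum}, or {\bf plumbing}, of $F_0$ and $F_1$ along $U$. We write
$F=F_0*F_1$, listing the summands in either order.
\end{definition}

This agrees with the definition in \cite[\S2.3]{natural}, where the closure of
$\partial B\setminus U$ is called a plumbing cap. That section also surveys the
many uses of the operation. We will quote one result, again only in
\S\ref{S:Final}.

\begin{theorem}[{Ozawa \cite[Lemma 3.4]{ozawa}}]\label{T:Ozawa}
If $F_0$ and $F_1$ are $\pi_1$-essential, then so is every Murasugi sum
$F_0*F_1$.
\end{theorem}

\section{Winding and walls}\label{S:Model}

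\subsection{Winding number}

The {\bf winding number} of an oriented circle in a solid torus $Y$ is its class
in $H_1(Y)\cong\mathbb Z$. Up to sign, it is the algebraic intersection number
of the circle with any meridian disk. The following fact is classical; see
Schubert \cite{schubert}.

\begin{lemma}\label{L:Winding}
Let $Y\subset S^3$ be a solid torus whose core is a nontrivial knot. Then every
circle $c\subset Y$ with nonzero winding number is a nontrivial knot.
\end{lemma}

\begin{proof}
Push $c$ into $\mathring Y$. If $c$ is trivial, then
$\pi_1(S^3\setminus c)\cong\mathbb Z$, so the torus $\partial Y$ is not
$\pi_1$-injective in $S^3\setminus c$. By the loop theorem, $\partial Y$
compresses along a disk that misses $c$. This disk cannot lie outside $Y$,
because the core of $Y$ is knotted. So it is a meridian disk of $Y$, and $c$ has
winding number zero.
\end{proof}

\subsection{The surfaces}\label{S:Surfaces}

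Let $Q=[-5,5]^2$. Glue the top of the box $Q\times[0,5]$ to its bottom by a
quarter turn:
\[
Y=\bigl(Q\times[0,5]\bigr)\big/\,(x,y,5)\sim(-y,x,0).
\]
Then $Y$ is a solid torus. Embed it in $S^3$ so that its core is a nontrivial
knot, say a trefoil. We build our surfaces from four disks in $Y$, using the
coordinates $(x,y,z)$ of the box. See Figure \ref{Fi:Model}.

\begin{itemize}
\item The {\bf floor} $Z$ is the square $Q\times\{0\}$ with two slots removed,
namely
\[
\{2<x<3,\ y<2\}\qquad\text{and}\qquad\{-3<x<-2,\ y>-2\}.
\]

\item The {\bf walls} are $W_\pm=\{\pm5\}\times[-1,1]\times[0,5]$. The wall
$W_+$ meets the floor in its bottom edge $e$ and, because of the quarter turn,
in its top edge $n$. Likewise $W_-$ meets the floor in its bottom edge $w$ and
its top edge $s$. In the coordinates $(x,y)$ of the floor,
\begin{align*}
e&=\{5\}\times[-1,1], & n&=[-1,1]\times\{5\},\\
w&=\{-5\}\times[-1,1], & s&=[-1,1]\times\{-5\}.
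\end{align*}
These arcs lie on $\partial Z$ in the cyclic order $e,n,w,s$.

\item The {\bf bridge} is $R=\{(x,y,3-|x|):|x|\le3,\ |y|\le1\}$. It misses the
walls, and it meets the floor only in its two ends $x=\pm3$. These ends lie in
$\partial Z$, on the outer edges of the slots.
\end{itemize}

Define spanning surfaces
\[
F_1=Z\cup W_+\cup W_-\qquad\text{and}\qquad F=F_1\cup R.
\]
The side of a wall that faces into $Y$ continues to the upper side of $Z$ at one
end and to the lower side of $Z$ at the other. Hence each $Z\cup W_\pm$ is a
M\"obius band. The ends of the two walls do not interleave on $\partial Z$, so
$F_1$ is a once-punctured Klein bottle. Thus $\beta_1(F_1)=2$ and
$\beta_1(F)=3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.42]
\begin{scope}
\filldraw[fill=gray!30] (-5,-5)--(2,-5)--(2,2)--(3,2)--(3,-5)--(5,-5)--(5,5)
  --(-2,5)--(-2,-2)--(-3,-2)--(-3,5)--(-5,5)--cycle;
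\draw[dotted,thick] (-4,-5)--(-4,5) (4,-5)--(4,5);
\draw[red,very thick,dashed] (0,-5)--(0,5);
\filldraw[fill=yellow!40] (-3,-1) rectangle (3,1);
\draw[red,very thick] (-5,0)--(5,0);
\draw[line width=2.5pt] (5,-1)--(5,1) (-5,-1)--(-5,1)
  (-1,5)--(1,5) (-1,-5)--(1,-5);
\node[right] at (5,0) {$e$};
\node[left] at (-5,0) {$w$};
\node[above] at (0,5) {$n$};
\node[below] at (0,-5) {$s$};
\node at (2,3.6) {$Z$};
\node at (1.3,.5) {\small$R$};
\end{scope}
\begin{scope}[shift={(14.5,-2.5)}]
\filldraw[fill=red!10,draw=red,very thick]
  (-5,5)--(-5,0)--(-3,0)--(0,3)--(3,0)--(5,0)--(5,5);
\draw[red,very thick,dashed] (-5,5)--(5,5);
\draw[gray,line width=2pt] (-2,0)--(2,0);
\fill[red] (0,0) circle (.2);
\node at (2.8,3.4) {$D$};
\node at (0,1.8) {$R$};
\node[left] at (-5,2.5) {$W_-$};
\node[right] at (5,2.5) {$W_+$};
\node[below] at (-4,0) {$Z$};
\node[below] at (1.2,0) {$Z$};
\node[below] at (4,0) {$Z$};
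\node[above] at (0,5) {$z=5$};
\end{scope}
\end{tikzpicture}
\caption{Left: the floor and the bridge, seen from above. The walls rise from
$e$ and $w$, travel around $Y$, and return from below at $n$ and $s$. The
plumbing disk $U$ is the part of $Z$ between the dotted lines. Right: the slice
$y=0$, which contains the compressing disk $D$. The dashed top edge of $D$ is
glued to the dashed arc on the left, which passes under the bridge at the dot.}
\label{Fi:Model}
\end{figure}

\section{A compressible sum of geometrically essential surfaces}\label{S:Main}

\begin{theorem}\label{T:Main}
Murasugi sum does not preserve geometric essentiality. In fact, there are a
once-punctured Klein bottle $F_1$ and a Hopf band $H$, both geometrically
essential, with a Murasugi sum $F=F_1*H$ that is geometrically compressible.
\end{theorem}

\begin{proof}
Take $F_1$ and $F$ from \S\ref{S:Surfaces}.

\smallskip
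\emph{The sum.} Consider the ball $B=[-4,4]\times[-5,5]\times[0,4]$ and the disk
$U=Z\cap B\subset\partial B$. The walls meet $B$ only in $n\cup s\subset U$. The
bridge lies in $\mathring B$ except for its ends, which lie in $U$. Therefore
\[
F\cap\partial B=U,\qquad F\setminus\mathring B=F_1,\qquad F\cap B=U\cup R.
\]
So $F=F_1*H$, where $H=U\cup R$.

The projection $(x,y,z)\mapsto(x,y)$ immerses $H$ in the plane, so $H$ is an
annulus with the blackboard framing. Its core crosses the bridge along $y=0$ and
returns through $U$ by going around the tip of one slot, along the line $x=0$,
and around the tip of the other slot. The projection of the core has exactly one
crossing, at the origin. Hence $H$ is a Hopf band.

\smallskip
\emph{The compressing disk.} Let
\[
D=\bigl\{(x,0,z):\ |x|\le5,\ \ \max(0,3-|x|)\le z\le5\bigr\}.
\]
The quarter turn identifies the top edge of $D$ with the segment $x=0$ of the
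floor. The rest of $D$ meets the level $z=0$ only where $|x|\ge3$. So $D$ is an
embedded disk in $Y$.

The boundary of $D$ consists of the segment just mentioned, the center lines of
the two walls, the center line of the bridge, and the two segments
$\{3\le|x|\le5,\ y=0\}$ of the floor. Thus $\partial D\subset\mathring F$.
Interior points of $D$ satisfy $0<z<5$, $|x|<5$ and $z>3-|x|$, so they miss the
floor, the walls and the bridge. Finally, $\partial D$ is essential in $F$,
because it crosses the properly embedded arc $R\cap\{x=0\}$ exactly once. Hence
$D$ is a compressing disk for $F$.

\smallskip
\emph{The summands.} An essential circle in $\mathring H$ has linking number
$\pm1$ with each component of $\partial H$, so $H$ has no compressing disk. A
properly embedded arc in an annulus with both ends on the same boundary
component is $\partial$-parallel, so $H$ has no $\partial$-compressing disk.
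Thus $H$ is geometrically essential. So is $F_1$, by the next proposition.
\end{proof}

\begin{prop}\label{P:Knotted}
Every essential circle in $F_1$ is a nontrivial knot in $S^3$. In particular,
$F_1$ is geometrically essential.
\end{prop}

\begin{proof}
Let $c$ be an essential circle in $F_1$. Isotope it within $F_1$ so that it lies
in $\mathring F_1$ and meets the four arcs $e,n,w,s$ transversally, in as few
points as possible. These arcs cut $F_1$ into the disks $Z$, $W_+$ and $W_-$.
Since $c$ is essential, it does not lie in one of these disks, so it is cut into
subarcs. No subarc has both ends on the same one of $e,n,w,s$. Otherwise an
outermost such subarc would cut off a bigon, and pushing $c$ across the bigon
would remove two points of intersection.

Orient $c$. It alternately crosses the floor and traverses a wall. Each
traversal is either a \emph{climb}, from $e\cup w$ to $n\cup s$, or a
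\emph{descent}, from $n\cup s$ to $e\cup w$.

Suppose that both kinds occur. Then some climb is followed by a descent. The
subarc of $c\cap Z$ between them has both ends on $n\cup s$, so it joins $n$ to
$s$. Likewise some descent is followed by a climb, and the subarc between them
joins $e$ to $w$. But an arc from $n$ to $s$ and an arc from $e$ to $w$ must
intersect in the disk $Z$. This is impossible, since $c$ is embedded.

So $c$ only climbs or only descends. Each traversal goes once around $Y$, and
the floor lies in a meridian disk. The winding number of $c$ is therefore plus
or minus the number of traversals, which is not zero. By Lemma \ref{L:Winding},
$c$ is a nontrivial knot.

The boundary of a compressing disk or a $\partial$-compressing disk would be an
essential circle in $F_1$ that is unknotted in $S^3$. Hence $F_1$ has neither.
\end{proof}

\section{The origin and size of the example}\label{S:Final}

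\begin{rem}
Filling in the two slots changes $F_1$ by an isotopy. After this change, the
whole slice $y=0$ of the box is a disk whose interior misses $F_1$ and whose
boundary lies in $\mathring F_1$. The boundary has one double point, at the
center of the floor, where the disk meets the floor once from above and once
from below. It climbs one wall and descends the other, so it is nontrivial in
the free group $\pi_1(F_1)$. Thus $F_1$ is not $\pi_1$-injective, as Theorem
\ref{T:Ozawa} requires.

The bridge is an overpass that removes this double point. Kindred points out in
\cite[\S4]{essence} that such crossings, between arcs on opposite sides of the
plumbing disk, are what prevent the proof of Theorem \ref{T:Ozawa} from working
geometrically. Our example has just one of them.
\end{rem}

The surface $F$ of Theorem \ref{T:Main} has $\beta_1(F)=3$, and this cannot be
lowered.

\begin{prop}
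Let $G=G_0*G_1$ be a connected Murasugi sum of geometrically essential spanning
surfaces. If $\beta_1(G)\le2$, then $G$ is geometrically essential.
\end{prop}

\begin{proof}
The summands are connected and are not disks, and
$\beta_1(G)=\beta_1(G_0)+\beta_1(G_1)$. So each $G_i$ is an annulus or a
M\"obius band. If $G_i$ is an annulus, it is $\pi_1$-injective by the loop
theorem. If it is a M\"obius band, it is $\pi_1$-injective because its core has
odd, hence nonzero, linking number with its boundary. Neither $G_i$ is an
unknotted M\"obius band with a single half-twist, since that surface has a
$\partial$-compressing disk. So both summands are $\pi_1$-essential. By Theorem
\ref{T:Ozawa}, $G$ is $\pi_1$-essential, and hence geometrically essential.
\end{proof}

\end{document}
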